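\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Ta}{\mathcal{T}^{\mathrm{alg}}}
\newcommand{\wN}{\widetilde{\mathcal{N}}}
\newcommand{\lrar}{\longrightarrow}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ModCat}{ModCat}

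\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{The tangent bundle as a model fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every combinatorial model category $\M$ we construct a combinatorial model category $\Ta\M$ and a model fibration $\Ta\M\lrar\M$ which presents the $\infty$-categorical tangent bundle. Harpaz, Nuiten and Prasma obtained such a model fibration when $\M$ is left proper, and only over the fibrant objects. We show by examples that neither restriction can be removed for their model. Our method also determines exactly which functors to the $\infty$-category underlying $\M$ are presented by combinatorial model fibrations over $\M$.
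\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the model-categorical foundations of the cotangent complex formalism. If $A$ is an object of a presentable $\infty$-category $\C$, the coefficients for the Quillen cohomology of $A$ live in the \textbf{tangent $\infty$-category} $\T_A\C=\Sp(\C_{/A})$. As $A$ varies, these form the fibers of the \textbf{tangent bundle} $\T\C\lrar\C$, of which the cotangent complex is a section (\cite[\S 7.3]{HA}). When $\C=\M_\infty$ underlies a model category $\M$, one would like to present this bundle by a \textbf{model fibration} over $\M$ in the sense of \cite{HP}. The total category and all the fibers are then model categories, and weak equivalences in $\M$ induce Quillen equivalences between fibers.

Harpaz, Nuiten and Prasma \cite{HNP} construct a model $\T\M$ for the tangent bundle as a left Bousfield localization of a category of diagrams in $\M$. Their main theorem (\cite[Theorem 3.1.9]{HNP}) assumes that $\M$ is combinatorial and \emph{left proper}. It asserts that $\T\M\lrar\M$ is a relative model category, and a model fibration \emph{over the fibrant objects}. The first restriction excludes many categories of algebras (see \cite{Rez}), and the second is a real one already for the Joyal model structure.

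Later work has addressed these restrictions in part. By Batanin and White \cite{BW} (see also \cite{Hen}), left Bousfield localizations exist without left properness as semi-model categories, provided that the generating cofibrations have cofibrant domains. Tangent categories are treated in this way in \cite[\S 2.4]{HH}. By Bourke and Henry \cite{BH}, a combinatorial semi-model category is connected to a model category by a zigzag of Quillen equivalences, but this does not provide a fibration over $\M$. Braunack-Mayer \cite{BM} obtains model fibrations of parameterized spectra over all simplicial sets, for the Kan--Quillen model structure, as well as another model for the tangent bundle of a combinatorial simplicial model category.

The purpose of this paper is to remove both restrictions. Our main result (Theorem~\ref{t:main}) is that for \textbf{every} combinatorial model category $\M$ there is a model fibration
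$$ q:\Ta\M\lrar\M $$
over \textbf{all} of $\M$ which presents the tangent bundle of $\M_\infty$. Its total category is combinatorial, its fiber over any object $A$ presents $\T_A\M_\infty$, and it is Quillen equivalent to $\T\M$ over $\M$ whenever the latter exists. A new model is needed. We prove that $\T\M$ does not exist when $\M$ is the category of dg rings (Proposition~\ref{p:dg}). We also prove that for the Joyal model structure, no model structure on the diagram category of \cite{HNP} with the stable equivalences as weak equivalences is a model fibration over $\M$ (Proposition~\ref{p:joyal}).

An object of $\Ta\M$ over $A$ consists of a fibrant parameterized $\Om$-spectrum $X$, a trivial fibration from the base of $X$ to a particular fibrant replacement $RA$, and chosen solutions to lifting problems which witness these properties. The idea of recording such solutions is due to Nikolaus \cite{Nik}, and was developed further in \cite{Bou} and \cite{BH}. The model structure which we put on a single fiber is a variant of theirs. Our contribution is the control of base change. Since $X$ is only required to map to $RA$, and not to receive a section from it, we avoid under-categories, which can have the wrong homotopy type in the absence of left properness. Since $R$ is the \emph{free} algebraic fibrant replacement, it turns trivial cofibrations into strong deformation retracts, and pushing forward along these preserves all weak equivalences.

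The argument is not specific to spectra. It shows that a functor $p:\E\lrar\M_\infty$ is presented by a combinatorial model fibration over $\M$ if and only if $\E$ is presentable and $p$ has a left adjoint and a fully faithful right adjoint (Theorem~\ref{t:rect}). This is a converse to the comparison theorem of \cite[\S 3.1]{HP}. In contrast to the general rectification theorem of \cite{Pav}, here the base $\M$ is prescribed and the resulting functor is a fibration.

Finally, if $\M$ is enriched over a symmetric monoidal model category $\bS$ in which all objects are cofibrant, then $\Ta\M$ can be enriched as well (Theorem~\ref{t:tensor}). On this one point our hypotheses are not weaker than those of \cite{HNP}, where $\M$ is left proper but $\bS$ need only be tractable. We do not know whether the condition on $\bS$ can be dropped.

\section{Model categories of local fibrations}\label{s:local}

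In this section we construct the model categories which will serve as the fibers of $\Ta\M$, and study the base change functors between them. We work with an arbitrary combinatorial model category $\N$ and a set $S$ of maps in $\N$. The case relevant to the tangent bundle is described in Example~\ref{e:tangent}.

We use the following standard facts throughout. A Quillen adjunction induces an adjunction of underlying $\infty$-categories (\cite[Proposition 1.5.1]{Hin}). If $\M$ is combinatorial, then $\M_\infty$ is presentable and $(\M^{\mathcal J})_\infty\simeq\Fun(\mathcal J,\M_\infty)$ for every small category $\mathcal J$ (\cite[\S 1.3.4]{HA}). In any model category, the base change of a weak equivalence between fibrant objects along a fibration is a weak equivalence (\cite[Proposition 13.1.2]{Hir}).

\subsection{Parameterized spectra and local maps}\label{s:spectra}

Let us first recall the model of \cite{HNP}. Let $\I=(\NN\times\NN)_\ast$ be the category obtained by freely adding a zero object $\ast$ to the poset $\NN\times\NN$. For an $\I$-diagram $X$ in a combinatorial model category $\M$, or in a presentable $\infty$-category, write
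$$P_nX=X_{n+1,n}\times^h_{X_{n+1,n+1}}X_{n,n+1}.$$
One calls $X$ a \textbf{parameterized $\Om$-spectrum} if the maps $X_{n,m}\lrar X_\ast$ for $n\neq m$ and the maps $X_{n,n}\lrar P_nX$ are equivalences. For a presentable $\infty$-category $\C$, the full subcategory $\T\C\subseteq\Fun(\I,\C)$ of parameterized $\Om$-spectra is the tangent bundle of $\C$, with structure map $\T\C\lrar\C^{[1]}$ given by $X\mapsto(X_{0,0}\to X_\ast)$. This is \cite[Theorem 3.3.6]{HNP}, applied to a left proper presentation of $\C$.

We give $\M^\I$ the Reedy model structure. A map $X\lrar Y$ is a (trivial) fibration when $X_\ast\lrar Y_\ast$ and all the maps $X_{n,m}\lrar Y_{n,m}\times_{Y_\ast}X_\ast$ are such. Evaluation at $\ast$ and the constant diagram functor form a Quillen pair
$$\pi:\M^\I\rightleftarrows\M:c.$$
A map in $\M^\I$ is a \textbf{stable equivalence} if it induces an equivalence on derived mapping spaces into every parameterized $\Om$-spectrum. The model category $\T\M$ is, if it exists, the category $\M^\I$ with the Reedy cofibrations and the stable equivalences.

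\begin{defn}
A map $X\lrar B$ in $\N$, or in $\N_\infty$, is \textbf{$S$-local} if for every $C\lrar D$ in $S$ the map
\begin{equation}\label{e:local}
\Map(D,X)\lrar\Map(C,X)\times_{\Map(C,B)}\Map(D,B)
\end{equation}
is an equivalence, where mapping spaces and pullbacks are taken in the $\infty$-categorical sense. A \textbf{local fibration} is an $S$-local fibration between fibrant objects.
\end{defn}

By the pasting law for pullback squares, the $S$-local maps contain the equivalences and are closed under composition and homotopy base change. They also satisfy \textbf{cancellation}: if $p$ and $pu$ are $S$-local, then so is $u$. In particular, local fibrations are stable under base change along maps between fibrant objects.

\begin{lem}\label{l:J}
There is a set $J$ of maps in $\N$ such that a map with fibrant codomain has the right lifting property with respect to $J$ if and only if it is a local fibration.
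\end{lem}
\begin{proof}
For each map in $S$ choose a cosimplicial resolution $C^\bullet\lrar D^\bullet$ which is a Reedy cofibration. Let $J$ consist of all the relative latching maps of these resolutions, together with a set of generating trivial cofibrations. If $p:X\lrar B$ is a fibration between fibrant objects, then
$$\Hom(D^\bullet,X)\lrar\Hom(C^\bullet,X)\times_{\Hom(C^\bullet,B)}\Hom(D^\bullet,B)$$
is a Kan fibration (\cite[Theorem 16.5.2]{Hir}) which models \eqref{e:local}. By adjunction it is a trivial fibration exactly when $p$ has the right lifting property with respect to the relative latching maps.
\end{proof}

\begin{exam}\label{e:tangent}
Let $\N=\M^\I$. Choose a set $\G$ of cofibrant objects of $\M$ such that the functors $\Map^h(G,-)$ for $G\in\G$ jointly detect weak equivalences. Let $h_x$ be the functor corepresented by $x\in\I$, and let $S$ consist of the maps
$$\emptyset\to h_\ast\otimes G,\qquad h_\ast\otimes G\to h_{n,m}\otimes G,\qquad \Big[h_{n+1,n}\coprod_{h_{n+1,n+1}}h_{n,n+1}\Big]\otimes G\to h_{n,n}\otimes G$$
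for $G\in\G$ and $n\neq m$. The last two families are those of \cite[\S 2.2]{HNP}. A map $X\lrar Y$ is $S$-local if and only if the maps
$$X_\ast\lrar Y_\ast,\qquad X_{n,m}\lrar Y_{n,m}\times^h_{Y_\ast}X_\ast,\qquad X_{n,n}\lrar Y_{n,n}\times^h_{P_nY}P_nX$$
are equivalences for all $n\neq m$. In particular, a map $X\lrar cA$ is $S$-local if and only if $X$ is a parameterized $\Om$-spectrum and $X_\ast\lrar A$ is an equivalence.
\end{exam}

\subsection{Algebraic local fibrations}

Fix a set $J$ as in Lemma~\ref{l:J}. For $j:C\lrar D$ in $J$ and a map $p:X\lrar B$ we write
$$\theta_j(p):\Hom(D,X)\lrar\Sq(j,p):=\Hom(C,X)\times_{\Hom(C,B)}\Hom(D,B)$$
for the canonical map. The following notion is that of an algebraic fibration in the sense of \cite{Gar}.

\begin{defn}\label{d:structure}
A \textbf{$J$-structure} on $p$ is a choice of a section $\sigma_j$ of $\theta_j(p)$ for each $j\in J$. We denote by $\Alg$ the category of maps with a $J$-structure, whose morphisms are the commutative squares compatible with the sections. We denote by $\Alg(B)$ the fiber over $B$ of the codomain functor $\Alg\lrar\N$.
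\end{defn}

We usually denote an object of $\Alg$ by its domain $X$. A morphism of $\Alg$ will be called a weak equivalence or a fibration if the underlying map of domains is one in $\N$. If $B$ is fibrant, every object of $\Alg(B)$ is a local fibration.

\begin{lem}\label{l:formal}
The categories $\Alg$ and $\Alg(B)$ are locally presentable. Their forgetful functors to $\N^{[1]}$ and $\N_{/B}$ create limits and $\kappa$-filtered colimits for large $\kappa$, and the second has a left adjoint $F_B$. The functor $\Alg\lrar\N$ is a Cartesian and coCartesian fibration. In the adjunction
$$g_!:\Alg(B)\rightleftarrows\Alg(B'):g^*$$
associated to $g:B\lrar B'$ we have $g^*Y=Y\times_{B'}B$ and $g_!F_BX\cong F_{B'}X$.
\end{lem}
\begin{proof}
The source and target of $\theta_j$ are accessible limit-preserving functors on $\N^{[1]}$. The same holds on $\N_{/B}$ if we regard them as taking values over $\Hom(D,B)$. Our categories are obtained by inserting maps $\sigma_j$ between these functors and imposing the equations $\theta_j\sigma_j=\id$. They are therefore accessible (\cite[Theorem 2.72, Lemma 2.76]{AR}), and limits and sufficiently filtered colimits are created as claimed. This gives local presentability and the left adjoint $F_B$.

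The map $\theta_j(Y\times_{B'}B\to B)$ is the base change of $\theta_j(Y\to B')$ along $\Hom(D,B)\to\Hom(D,B')$. Hence a $J$-structure on $Y$ induces a unique one on $Y\times_{B'}B$ for which the projection is a morphism, and this morphism is Cartesian. The resulting functor $g^*$ is accessible and preserves limits, so it has a left adjoint $g_!$. Since $g^*$ commutes with the forgetful functors, we have $g_!F_BX\cong F_{B'}X$.
\end{proof}

\begin{lem}\label{l:lift}
Let $B$ be fibrant, let $Y\in\Alg(B)$ and let $u:X\lrar Y$ be a local fibration. Then $X\lrar B$ has a $J$-structure for which $u$ is a morphism in $\Alg(B)$.
\end{lem}
\begin{proof}
Given a square $(a:C\to X,\ b:D\to B)$, let $\sigma_j(a,b)$ be any lift of $\sigma_j(ua,b):D\lrar Y$ along $u$ which extends $a$.
\end{proof}

By a \textbf{path object} for a fibrant object $B$ we will mean a factorization of the diagonal as a weak equivalence $s:B\lrar B^+$, with $B^+$ fibrant, followed by a map $(d_0,d_1):B^+\lrar B\times B$. We do not ask that the second map be a fibration, so that $B^+=B$ is allowed. The next lemma is a relative form of the path object construction in \cite[Theorem 19]{Bou}.

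\begin{lem}\label{l:path}
Let $B^+$ be a path object for a fibrant object $B$ and let $Y\in\Alg(B)$. There exist $Y^+\in\Alg(B^+)$ and morphisms $\tilde s:Y\to Y^+$ and $\tilde d_0,\tilde d_1:Y^+\to Y$ in $\Alg$, covering $s,d_0,d_1$, such that $\tilde d_i\tilde s=\id$, the map $\tilde s$ is a weak equivalence, and $Y^+\lrar d_0^*Y\times_{B^+}d_1^*Y$ is a fibration.
\end{lem}
\begin{proof}
Let $W=d_0^*Y\times_{B^+}d_1^*Y\in\Alg(B^+)$. The diagonal is a morphism $Y\lrar W$ covering $s$. Factor it in $\N$ as a weak equivalence $\tilde s:Y\lrar Y^+$ followed by a fibration. The map $Y^+\lrar B^+$ is weakly equivalent to $Y\lrar B$, and is hence $S$-local. By cancellation, $Y^+\lrar W$ is a local fibration.

The maps $\tilde s$ and $s$ are split monomorphisms, so $\Sq(j,Y\to B)\lrar\Sq(j,Y^+\to B^+)$ is injective. For a square in its image, take the lift chosen in $Y$ and compose it with $\tilde s$. For all other squares, choose a lift as in Lemma~\ref{l:lift}. Then $\tilde s$ is a morphism by construction. The map $Y^+\lrar W$ respects the lifts of the second kind by construction, and those of the first kind because $Y\lrar W$ is a morphism.
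\end{proof}

\begin{lem}\label{l:unit}
If $B$ is fibrant and $X\lrar B$ is $S$-local, then the unit $\eta:X\lrar F_BX$ is a weak equivalence.
\end{lem}
\begin{proof}
We first claim that $\eta$ has the left lifting property with respect to local fibrations. By base change it suffices to treat a local fibration $Z\lrar F_BX$, together with a map $X\lrar Z$ over $F_BX$. Lemma~\ref{l:lift} makes $Z\lrar F_BX$ a morphism in $\Alg(B)$. The map $X\lrar Z$ then extends to a morphism $F_BX\lrar Z$, which is a section by the universal property of $F_BX$.

Now factor $X\lrar B$ as a trivial cofibration $i:X\lrar X_1$ followed by a fibration, which is a local fibration. By lifting we obtain maps $r:F_BX\lrar X_1$ and $v:X_1\lrar F_BX$ over $B$ with $r\eta=i$ and $vi=\eta$. Since $rvi=i$, the map $rv$ is a weak equivalence. Let $(F_BX)^+$ be as in Lemma~\ref{l:path} with $B^+=B$. The map $(F_BX)^+\lrar F_BX\times_BF_BX$ is a local fibration by cancellation. Since $vr\eta=\eta$, lifting $\eta$ against it gives a homotopy from $vr$ to the identity. Thus $vr$ is a weak equivalence too. It follows that $v$ is invertible in $\Ho(\N)$, so $\eta=vi$ is a weak equivalence.
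\end{proof}

\begin{pro}\label{p:fiber}
If $B$ is fibrant, then $\Alg(B)$ has a combinatorial model structure whose weak equivalences and fibrations are created in $\N$. Every object is fibrant.
\end{pro}
\begin{proof}
We use Quillen's path object argument. By the transfer theorem (\cite[Theorem 11.3.2]{Hir}), applied to $F_B$, it suffices to show that a morphism $i:X\lrar Y$ with the left lifting property against all fibrations is a weak equivalence. Since $X\lrar B$ is a fibration, $i$ has a retraction $r$. Lifting $i$ against the fibration $Y^+\lrar Y\times_BY$ of Lemma~\ref{l:path} gives a homotopy from $ir$ to the identity. So $ir$ is a weak equivalence, and $i$ is a retract of it.
\end{proof}

\subsection{Base change}

To glue the model categories $\Alg(B)$ together we need to know when $g_!$ preserves weak equivalences between objects which are not cofibrant. The following condition will suffice.

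\begin{defn}
A map $g:B\lrar B'$ between fibrant objects is a \textbf{strong deformation retract} if there are a map $r:B'\lrar B$, a path object $B'^+$ for $B'$ and a map $H:B'\lrar B'^+$ such that
$$rg=\id,\qquad Hg=sg,\qquad d_0H=gr,\qquad d_1H=\id.$$
\end{defn}

\begin{pro}\label{p:base}
Let $g:B\lrar B'$ be a map between fibrant objects.
\begin{enumerate}
\item The adjunction $g_!\dashv g^*$ is a Quillen pair, and $g^*$ preserves all weak equivalences.
\item If $g$ is a weak equivalence, then $g^*Y\lrar Y$ is a weak equivalence for every $Y$, the map $X\lrar g_!X$ is a weak equivalence for every cofibrant $X$, and $g_!\dashv g^*$ is a Quillen equivalence.
\item If $g$ is a strong deformation retract, then $X\lrar g_!X$ is a weak equivalence for every $X$. In particular, $g_!$ preserves all weak equivalences.
\end{enumerate}
\end{pro}
\begin{proof}
Pullback preserves fibrations and trivial fibrations, and all objects of $\Alg(B')$ are fibrant. This gives (1) by Ken Brown's lemma.

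For (2), the map $g^*Y\lrar Y$ is a base change of $g$ along a fibration, and hence a weak equivalence. Let $X\in\Alg(B)$ be cofibrant and let $Q\lrar X$ be a cofibrant replacement of its underlying object in $\N$. Both $Q\lrar B$ and $Q\lrar B'$ are $S$-local. By Lemma~\ref{l:unit}, the maps $Q\lrar F_BQ$ and $Q\lrar F_{B'}Q=g_!F_BQ$ are weak equivalences. Therefore $F_BQ\lrar X$ is a weak equivalence between cofibrant objects, and so is $g_!F_BQ\lrar g_!X$. The composite $Q\lrar X\lrar g_!X$ is thus a weak equivalence, and so is $X\lrar g_!X$. It follows that a map $g_!X\lrar Y$ is a weak equivalence if and only if its adjoint $X\lrar g^*Y$ is one.

For (3), let $\gamma:X\lrar Y=g_!X$ be the coCartesian morphism, and choose $Y^+$ over $B'^+$ as in Lemma~\ref{l:path}. Since $rg=\id$, there is a morphism $\rho:Y\lrar X$ over $r$ with $\rho\gamma=\id$. Since $Hg=sg$, there is a morphism $h:Y\lrar Y^+$ over $H$ with $h\gamma=\tilde s\gamma$. The morphisms $\tilde d_0h$ and $\gamma\rho$ both cover $gr$ and agree after composing with $\gamma$. As $\gamma$ is coCartesian, they are equal. In the same way $\tilde d_1h=\id$. The maps $\tilde d_i$ are weak equivalences, hence so are $h$ and $\gamma\rho$. Finally, $\gamma$ is a retract of $\gamma\rho$.
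\end{proof}

\begin{lem}\label{l:R}
Every combinatorial model category $\M$ has an accessible fibrant replacement functor $R$, with a natural weak equivalence $A\lrar RA$, which sends trivial cofibrations to strong deformation retracts.
\end{lem}
\begin{proof}
Apply the above with $\N=\M$ and $S=\emptyset$, and let $RA$ be the underlying object of $F_\ast A$, where $\ast$ is the terminal object. This functor is accessible by Lemma~\ref{l:formal}, and $A\lrar RA$ is a weak equivalence by Lemma~\ref{l:unit}. If $f:A\lrar A'$ is a trivial cofibration, then $g=F_\ast f$ is a trivial cofibration between fibrant objects of $\Alg(\ast)$. It therefore has a retraction $r$. Lifting $g$ against the fibration $(F_\ast A')^+\lrar F_\ast A'\times F_\ast A'$ of Lemma~\ref{l:path} gives the homotopy $H$.
\end{proof}

\section{The tangent bundle}

\subsection{The tangent bundle as a model fibration}\label{s:fibration}

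Let us recall what we need from \cite{HP}. A pseudofunctor $\F:\M\lrar\ModCat$, with Quillen pairs $f_!\dashv f^*$, is \textbf{relative} if it sends weak equivalences to Quillen equivalences. It is \textbf{proper} if $f_!$ preserves weak equivalences whenever $f$ is a trivial cofibration, and $f^*$ does so whenever $f$ is a trivial fibration. For a proper relative $\F$, the Grothendieck construction $\int\F$ is a model category (\cite[Theorem 3.0.12]{HP}), in which a map $(A,X)\lrar(A',X')$ covering $f$ is
\begin{itemize}
\item a fibration if $f$ and $X\lrar f^*X'$ are fibrations;
\item a cofibration if $f$ and $f_!X\lrar X'$ are cofibrations;
\item a weak equivalence if $f$ and $f_!(X^{\mathrm{cof}})\lrar X'$ are weak equivalences.
\end{itemize}
The \textbf{model fibrations} over $\M$ are precisely the projections $\int\F\lrar\M$ obtained in this way (\cite[Theorem 5.0.10]{HP}). They are in particular relative model categories, and are both left and right Quillen functors. The induced functor $(\int\F)_\infty\lrar\M_\infty$ is the coCartesian fibration classified by $A\mapsto\F(A)_\infty$ (\cite[\S 3.1]{HP}).

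We can now state our main theorem. In it, $\M^{[1]}$ carries the model structure with levelwise cofibrations and weak equivalences, and lies over $\M$ via the codomain functor.

\begin{thm}\label{t:main}
Let $\M$ be a combinatorial model category. There exist a combinatorial model category $\Ta\M$ and a functor $q:\Ta\M\lrar\M$ with the following properties.
\begin{enumerate}
\item The functor $q$ is a model fibration. Its fibers are combinatorial model categories in which every object is fibrant.
\item There is a right Quillen functor $\Om^\infty_+:\Ta\M\lrar\M^{[1]}$ over $\M$ which exhibits $(\Ta\M)_\infty$ as the tangent bundle of $\M_\infty$. For every object $A\in\M$, the fiber of $q$ over $A$ is a stable model category presenting $\T_A\M_\infty$.
\item There is a left Quillen functor $\cL:\M^\I\lrar\Ta\M$ with $q\cL=\pi$. If $\T\M$ exists, then $\cL$ is a left Quillen equivalence $\T\M\lrar\Ta\M$.
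\end{enumerate}
\end{thm}

We carry out the construction for an arbitrary Quillen pair
$$\pi:\N\rightleftarrows\M:\Phi$$
of combinatorial model categories and an arbitrary set $S$ of maps in $\N$. With $R$ as in Lemma~\ref{l:R}, let
$$\wN=\M\times_\N\Alg$$
be the pullback of $\Alg\lrar\N$ along $\Phi R$, and let $q:\wN\lrar\M$ be the projection. An object of $\wN$ is a pair $(A,X)$ with $X\in\Alg(\Phi RA)$. A morphism is a pair $(f,u)$, where $u$ covers $\Phi Rf$. We write $f_!\dashv f^*$ for the adjunction associated to $\Phi Rf$.

\begin{defn}
The \textbf{algebraic tangent bundle} $\Ta\M$ is the category $\wN$ associated to $\pi:\M^\I\rightleftarrows\M:c$ and the set $S$ of Example~\ref{e:tangent}.
\end{defn}

\begin{pro}\label{p:fibration}
The functor $q:\wN\lrar\M$ is a model fibration and $\wN$ is a combinatorial model category. A map $(f,u)$ is a weak equivalence if and only if $f$ and $u$ are weak equivalences in $\M$ and $\N$, respectively.
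\end{pro}
\begin{proof}
The functor $\Phi R$ takes fibrant values and preserves weak equivalences. Since $\Phi$ is right Quillen, it preserves path objects and hence strong deformation retracts. By Lemma~\ref{l:R}, $\Phi R$ therefore sends trivial cofibrations to strong deformation retracts. Proposition~\ref{p:base} now says that $A\mapsto\Alg(\Phi RA)$ is proper and relative, so $q$ is a model fibration. The description of the weak equivalences follows from Proposition~\ref{p:base}(2). In particular, $(f,u):(A,X)\lrar(A',X')$ is a trivial fibration exactly when $f$ and $X\lrar f^*X'$ are trivial fibrations.

The category $\wN$ is the pullback of an accessible isofibration along an accessible functor, so it is accessible (\cite[Theorem 5.1.6]{MP}). Being cocomplete, it is locally presentable. It remains to find generating sets. Choose a regular cardinal $\kappa$ such that $\M$ is locally $\kappa$-presentable, $\Phi R$ preserves $\kappa$-filtered colimits, and the generating (trivial) cofibrations of $\N$ have $\kappa$-presentable codomains. Consider the following maps of $\wN$:
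\begin{enumerate}
\item[(a)] the images of the generating (trivial) cofibrations of $\M$ under the left adjoint of $q$;
\item[(b)] the maps $(A_0,F_{\Phi RA_0}C)\lrar(A_0,F_{\Phi RA_0}D)$, for each generating (trivial) cofibration $k:C\to D$ of $\N$, each $\kappa$-presentable $A_0\in\M$ and each map $b:D\to\Phi RA_0$.
\end{enumerate}
Up to isomorphism these form a set. A map $(f,u)$ has the right lifting property against the maps (a) exactly when $f$ is a trivial fibration (respectively, a fibration). A lifting problem against a map in (b) amounts to a map $e:A_0\lrar A$ together with a lifting problem of $k$ against $X\lrar f^*X'$ for which the composite $D\lrar f^*X'\lrar\Phi RA$ is $\Phi R(e)\circ b$. The two problems have the same solutions. By the choice of $\kappa$, every map $D\lrar\Phi RA$ is of this form. Hence the maps (a) and (b) together detect the trivial fibrations (respectively, the fibrations).
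\end{proof}

\subsection{Comparison with the $\infty$-categorical tangent bundle}

Our goal in this subsection is to identify $\wN_\infty$. Define functors $\cL:\N\lrar\wN$ and $\V:\wN\lrar\N$ by
$$\cL X=(\pi X,\,F_{\Phi R\pi X}X),\qquad \V(A,Y)=Y\times_{\Phi RA}\Phi A,$$
where $X$ lies over $\Phi R\pi X$ via $X\to\Phi\pi X\to\Phi R\pi X$. A map $\cL X\lrar(A,Y)$ consists of a map $X\lrar\Phi A$ and a map $X\lrar Y$ which agree in $\Phi RA$. Thus $\cL$ is left adjoint to $\V$. Clearly $q\cL=\pi$.

\begin{pro}\label{p:compare}
The adjunction $\cL\dashv\V$ is a Quillen pair. Suppose that $\E\subseteq\N_\infty$ is a full subcategory, closed under equivalences, with the following property:
\begin{enumerate}
\item[$(\dagger)$] a map $X\lrar\Phi_\infty A$ in $\N_\infty$ is $S$-local if and only if $X\in\E$ and the adjoint map $\pi_\infty X\lrar A$ is an equivalence.
\end{enumerate}
Then $\cL_\infty$ and $\V_\infty$ restrict to inverse equivalences $\E\simeq\wN_\infty$, under which $q_\infty$ corresponds to $\pi_\infty|_\E$.
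\end{pro}
\begin{proof}
For $(f,u):(A,Y)\lrar(A',Y')$, the map $\V(f,u)$ factors as
$$\V(A,Y)\lrar\V(A',Y')\times_{\Phi A'}\Phi A\lrar\V(A',Y').$$
The first map is a base change of $Y\lrar f^*Y'$ and the second is a base change of $\Phi f$. Hence $\V$ is right Quillen. Note that if $(A,Y)$ is fibrant, which just means that $A$ is fibrant, then $\V(A,Y)\lrar Y$ is a weak equivalence. Indeed, it is a base change of $\Phi A\lrar\Phi RA$ along a fibration.

Let $X$ be a cofibrant object of $\N$ which lies in $\E$. By $(\dagger)$ the map $X\lrar\Phi R\pi X$ is $S$-local, so
\begin{equation}\label{e:unit}
X\lrar F_{\Phi R\pi X}X
\end{equation}
is a weak equivalence by Lemma~\ref{l:unit}. If $\cL X\lrar(A,Y)$ is a fibrant replacement, the composite $X\lrar\V(A,Y)\lrar Y$ is therefore a weak equivalence. Hence the derived unit at $X$ is a weak equivalence.

Now let $(A,Y)$ be any fibrant object and let $X\lrar\V(A,Y)$ be a cofibrant replacement. The map $X\lrar\Phi A$ is weakly equivalent to $Y\lrar\Phi RA$, so it is $S$-local. By $(\dagger)$ we have $X\in\E$, and $\pi X\lrar A$ is a weak equivalence. Since \eqref{e:unit} and $X\lrar Y$ are weak equivalences, so is $F_{\Phi R\pi X}X\lrar Y$. Thus $\V_\infty$ takes values in $\E$ and the derived counit is a weak equivalence. The last assertion follows from $q\cL=\pi$.
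\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assertion (1) follows from Propositions~\ref{p:fiber} and~\ref{p:fibration}. By Example~\ref{e:tangent}, condition $(\dagger)$ holds for $\E=\T(\M_\infty)$. Hence $\V_\infty$ is an equivalence $(\Ta\M)_\infty\simeq\T(\M_\infty)$ over $\M_\infty$. By \cite[\S 3.1]{HP} the fiber of $q$ over any $A$ then presents $\T_A\M_\infty$, and is in particular stable.

Define
$$\Om^\infty_+(A,Y)=\big(Y_{0,0}\times_{RA}A\lrar A\big).$$
This functor lies over $\M$. It has a left adjoint $\Sigma^\infty_+$, which sends $B\lrar A$ to $(A,F_{cRA}(h_{0,0}\otimes B))$. For a map $(f,u):(A,Y)\lrar(A',Y')$, the relative matching map
$$Y_{0,0}\times_{RA}A\lrar(Y'_{0,0}\times_{RA'}A')\times_{A'}A$$
is a base change of $Y_{0,0}\lrar(f^*Y')_{0,0}$. Hence $\Om^\infty_+$ is right Quillen. The map $Y_\ast\lrar RA$ is a trivial fibration by Example~\ref{e:tangent}, and so is its base change $\V(A,Y)_\ast\lrar A$. This gives a natural weak equivalence from the arrow $\V(A,Y)_{0,0}\lrar\V(A,Y)_\ast$ to $\Om^\infty_+(A,Y)$. So $\Om^\infty_+$ corresponds to the structure map of the tangent bundle, which proves (2).

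Suppose that $\T\M$ exists. Since $\V$ sends fibrant objects to parameterized $\Om$-spectra, $\cL$ remains left Quillen on $\T\M$ (\cite[Theorem 3.1.6, Proposition 3.3.18]{Hir}). The $\infty$-category $(\T\M)_\infty$ is the full subcategory $\T(\M_\infty)$ of local objects, and $\V_\infty$ is an equivalence onto it. This proves (3).
\end{proof}

\begin{rem}
The diagonal $\M\lrar\M^{[1]}$ is left Quillen. Composing it with $\Sigma^\infty_+$ presents the cotangent complex as a left Quillen functor $\M\lrar\Ta\M$ which is a strict section of $q$.
\end{rem}

The same two propositions give a description of all combinatorial model fibrations over $\M$, up to equivalence of the underlying $\infty$-categories.

\begin{thm}\label{t:rect}
Let $\M$ be a combinatorial model category and let $p:\E\lrar\M_\infty$ be a functor of $\infty$-categories. The following are equivalent.
\begin{enumerate}
\item There is a model fibration $q:\wN\lrar\M$, with $\wN$ combinatorial, and an equivalence $\E\simeq\wN_\infty$ over $\M_\infty$.
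\item The $\infty$-category $\E$ is presentable, and $p$ has a left adjoint and a fully faithful right adjoint.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). Then $\E$ is presentable, and $q_\infty$ has both adjoints because $q$ is left and right Quillen. The right adjoint of $q$ sends $A$ to the terminal object of the fiber over $A$, and so is a section. Since $q$ preserves weak equivalences, the derived counit is an equivalence.

Assume (2), and let $l\dashv p\dashv t$. By \cite[Proposition A.3.7.6]{HTT} and \cite[Theorem 1.1]{Dug2} there are a small ordinary category $\mathcal J$ and a set $S_0$ of maps in the projective model category $\N$ of simplicial presheaves on $\mathcal J$, such that $\E$ is the full subcategory of $S_0$-local objects of $\N_\infty$. Let $\lambda:\N_\infty\lrar\E$ be the localization. The restriction of $p\lambda$ to $\mathcal J$ is represented by a strict functor $\mathcal J\lrar\M$. By \cite[Proposition 2.3]{Dug1} this functor extends, up to natural weak equivalence, to a left Quillen functor $\pi:\N\lrar\M$, with right adjoint $\Phi$. The functors $\pi_\infty$ and $p\lambda$ preserve colimits and agree on $\mathcal J$, so they are equivalent (\cite[Theorem 5.1.5.6]{HTT}). Thus $\pi_\infty|_\E\simeq p$, and $\Phi_\infty$ is the composite of $t$ with the inclusion of $\E$.

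Let $\G$ be as in Example~\ref{e:tangent}, and let $S$ consist of $S_0$ and representatives of the maps $\emptyset\lrar lG$ for $G\in\G$. Since $tA$ is an $S_0$-local object, a map $X\lrar tA$ is $S_0$-local if and only if $X\in\E$. In that case it is local with respect to $\emptyset\lrar lG$ if and only if
$$\Map(G,pX)\lrar\Map(G,ptA)\simeq\Map(G,A)$$
is an equivalence, where we used that $t$ is fully faithful. Hence $(\dagger)$ holds, and (1) follows from Propositions~\ref{p:fibration} and~\ref{p:compare}.
\end{proof}

\begin{exam}
Let $\E$ be the $\infty$-category of $n$-excisive functors from finite pointed spaces to $\M_\infty$, and let $p$ be evaluation at the point. Then $\E$ is presentable, being defined by a set of limit conditions, and the constant functors provide both adjoints of $p$. Hence these higher analogues of the tangent bundle are also presented by model fibrations over $\M$.
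\end{exam}

\subsection{Tensor structures on the algebraic tangent bundle}

Cotensors do not preserve the $J$-structures of Definition~\ref{d:structure}. To repair this we use enriched lifting structures, as is done in the dual setting in \cite{CR}. The hypothesis on $\bS$ below holds, for example, for simplicial sets with the Kan--Quillen or the Joyal model structure, and for chain complexes over a field.

\begin{thm}\label{t:tensor}
Let $\bS$ be a combinatorial symmetric monoidal model category in which every object is cofibrant, and let $\M$ be a combinatorial $\bS$-model category. Then in Theorem~\ref{t:main} one may take $\Ta\M$ to be an $\bS$-model category, in such a way that $q$ preserves tensors and cotensors and $\cL$ preserves tensors.
\end{thm}
\begin{proof}
The Reedy model category $\M^\I$ is an $\bS$-model category under the levelwise tensor and cotensor (see \cite[\S 3.2]{HNP}). Section~\ref{s:local} was applied in two cases: to $\M^\I$ with the set $S$ of Example~\ref{e:tangent}, and to $\M$ with $S=\emptyset$. In both cases, we now form $\theta_j(p)$ with the $\bS$-valued hom, and define a $J$-structure to be a family of sections in $\bS$. Such a structure still solves all lifting problems against $J$. Applying $(-)^K$ to the sections gives a $J$-structure on $X^K\lrar B^K$, naturally and associatively in $K\in\bS$.

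We claim that $\theta_j(p)$ is a trivial fibration for every local fibration $p:X\lrar B$. Each functor $(-)^K$ is right Quillen on $\M$ and so preserves homotopy pullbacks of fibrant objects. By the description in Example~\ref{e:tangent}, it preserves local fibrations. For a cofibration $i:K\lrar K'$, the fibration $X^{K'}\lrar X^K\times_{B^K}B^{K'}$ is then a local fibration, by base change and cancellation. It has the right lifting property against $j$, which means that $\theta_j(p)$ has the right lifting property against $i$. This proves the claim.

The nature of $J$-structures entered the proof of Theorem~\ref{t:main} only through Lemmas~\ref{l:formal}, \ref{l:lift} and~\ref{l:path}. The proof of the first is unchanged. For the second, the section for $Y$ defines a map $\Sq(j,X\to B)\lrar\Sq(j,u)$. Its domain is cofibrant, so it lifts along the trivial fibration $\theta_j(u)$, and the lift is the required section. For the third, fix a cylinder object $Z$ for the unit of $\bS$. If $B^+=B$ we take $Y^+=Y^Z\times_{B^Z}B$, and if $B^+=B^Z$ we take $Y^+=Y^Z$. These are the only cases needed, because the path object in Lemma~\ref{l:R} is now $(RA')^Z$, and $c$ preserves cotensors. Hence Theorem~\ref{t:main} holds for the enriched construction.

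Since $(RA)^K$ carries a $J$-structure, the map $A^K\lrar(RA)^K$ extends uniquely to a structure-preserving map $R(A^K)\lrar(RA)^K$. By uniqueness these maps are natural in $A$ and $K$ and compatible with the unit and associativity isomorphisms. We therefore obtain an action of $\bS^{\mathrm{op}}$ on $\Ta\M$ by setting
$$(A,X)^K=\big(A^K,\ X^K\times_{c(RA)^K}cR(A^K)\big).$$
The limit of a diagram $(A_\alpha,X_\alpha)$ in $\Ta\M$ consists of $A=\lim A_\alpha$ and the pullback of $\lim X_\alpha$ along $cRA\lrar\lim cRA_\alpha$. It follows that $(A,X)^K$ preserves limits in $(A,X)$ and sends colimits in $K$ to limits. It is also accessible in $(A,X)$. By the adjoint functor theorem, the action is the cotensor of a tensored and cotensored $\bS$-category. The formula shows that $q$, the right adjoint $A\mapsto(A,cRA)$ of $q$, and $\V$ all preserve cotensors. Hence $q$ and $\cL$ preserve tensors.

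Finally, let $i:K\lrar K'$ be a cofibration and $(f,u):(A,X)\lrar(A',X')$ a fibration. The pullback-power of $(f,u)$ with $i$ covers the pullback-power of $f$ with $i$. Its component in the fiber over $A^{K'}$ is the base change along $cR(A^{K'})\lrar c(RA)^{K'}$ of
$$X^{K'}\lrar X^K\times_{(f^*X')^K}(f^*X')^{K'}.$$
Both maps are fibrations, and both are trivial if $i$ or $(f,u)$ is trivial.
\end{proof}

\subsection{Limitations of the diagram model}

We conclude by showing that Theorem~\ref{t:main} fails for $\T\M$ on both counts. Left Bousfield localizations are known not to exist in general; see the example of Voevodsky discussed in \cite{BW}. Our first example starts from the failure of left properness for algebras which are not flat, observed in \cite{Rez}, and shows that this failure survives stabilization.

\begin{pro}\label{p:dg}
Let $\M$ be the combinatorial model category of non-negatively graded associative unital dg rings, with the quasi-isomorphisms as weak equivalences and the maps surjective in positive degrees as fibrations. Then $\T\M$ does not exist.
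\end{pro}
\begin{proof}
For an augmented dg ring $D$ and $x\in\NN\times\NN$, let $\iota_xD$ be the $\I$-diagram with value $D$ at all $y\geq x$ and value $\ZZ$ elsewhere, including at $\ast$. The functor $\iota_x:\M_{/\ZZ}\lrar\M^\I$ is left Quillen, with right adjoint $W\mapsto W_x\times_{W_\ast}\ZZ$. For $x=(0,1)$ the right adjoint sends Reedy fibrant parameterized $\Om$-spectra to weakly terminal objects. Let $D=\ZZ\langle t\rangle$ be free on a cycle of degree $1$. Then $\iota_{0,1}D$ is Reedy cofibrant and stably equivalent to the initial object $c\ZZ$.

Let $C$ be the acyclic complex $\ZZ\xrightarrow{2}\ZZ\to\ZZ/2$ in degrees $2,1,0$, and let $B=\ZZ\oplus C$ be the square-zero extension. If $\T\M$ existed, the map
$$\iota_{1,1}B\lrar Y:=\iota_{1,1}B\amalg\iota_{0,1}D$$
would be a pushout of a trivial cofibration, and hence a stable equivalence. Since $\iota_{1,1}B$ is levelwise equivalent to $c\ZZ$, there would be exactly one map in $\Ho(\M^\I)$ from $Y$ to each parameterized $\Om$-spectrum. We will construct two such maps.

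The diagram $Y$ has value $D$ at $(0,m)$ for $m\geq1$, value $B\amalg D$ at $(n,m)$ for $n,m\geq 1$, and value $\ZZ$ elsewhere. Writing $\overline D$ for the augmentation ideal, we have $B\amalg D=D\oplus K$, where $K$ is the ideal
$$K=\bigoplus_{r\geq1}D\otimes C\otimes(\overline D\otimes C)^{\otimes(r-1)}\otimes D.$$
The summand with $r=1$ is acyclic and the others lie in positive degrees. The complex $C\otimes C$ has the subcomplex $C\otimes C_0$, whose homology is $\ZZ/2$ in degree $2$. The quotient $C\otimes(C/C_0)$ is acyclic, because $C/C_0$ is a bounded complex of free groups. So $C\otimes C$, and hence $K$, is not acyclic. Let $k\geq1$ be minimal such that $H:=H_k(K)\neq0$.

Let $K'\subseteq K$ consist of the cycles of degree $k$ and all elements of higher degree. Then $D\oplus K'$ is a quasi-isomorphic dg subring of $B\amalg D$, and it defines a levelwise equivalent subdiagram $Y'\subseteq Y$. The augmentation of $D$ and the projection $K'\lrar H[k]$ define a chain map $D\oplus K'\lrar\ZZ\oplus H[k]$ to the square-zero extension. It is multiplicative, since the products $\overline D\cdot K'$, $K'\cdot\overline D$ and $K'\cdot K'$ lie in degrees above $k$. It therefore induces a map $Y'\lrar\iota_{1,1}(\ZZ\oplus H[k])$.

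Choose an $(\NN\times\NN)$-diagram $E$ of non-negatively graded complexes which is an $\Om$-spectrum with $E_{n,n}\simeq H[k-1+n]$. The square-zero extension functor is right Quillen and preserves weak equivalences, so $W=\ZZ\oplus E$, with $W_\ast=\ZZ$, is a parameterized $\Om$-spectrum. Choose quasi-isomorphisms $H[k]\leftarrow P\to E_{1,1}$. The zigzag
$$Y\xleftarrow{\ \sim\ }Y'\lrar\iota_{1,1}(\ZZ\oplus H[k])\xleftarrow{\ \sim\ }\iota_{1,1}(\ZZ\oplus P)\lrar W$$
defines a map in $\Ho(\M^\I)$ which is nonzero on $H_k$ at $(1,1)$. It is therefore different from the composite $Y\lrar c\ZZ\lrar W$.
\end{proof}

Our second example is left proper. It shows that the underlying category $\M^\I$ has to be changed in order to pass beyond the fibrant objects, whatever cofibrations one chooses.

\begin{pro}\label{p:joyal}
Let $\M$ be the category of simplicial sets with the Joyal model structure. There is no model structure on $\M^\I$, with the stable equivalences as weak equivalences, for which $\pi:\M^\I\lrar\M$ is a model fibration.
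\end{pro}
\begin{proof}
For a pointed Kan complex $P$, consider the simplicial category obtained from the poset $0<1<2$ by replacing the mapping space from $0$ to $2$ with $P$, the composite through $1$ being the base point. Its coherent nerve $\Theta(P)$ is an $\infty$-category over and under $\Theta(\ast)=\Delta^2$. The functor $\Theta$ preserves weak equivalences, fibrations and pullbacks. Let $E$ be an $\Om$-spectrum of pointed Kan complexes with $E_{0,0}$ not contractible. Then $Y=\Theta(E)$, with $Y_\ast=\Delta^2$, is a Reedy fibrant parameterized $\Om$-spectrum. Let $f:\Lambda^2_1\lrar\Delta^2$ be the inner horn inclusion, which is a weak equivalence. A simplex of $\Theta(P)$ over $\Lambda^2_1$ has all its vertices in $\{0,1\}$ or all in $\{1,2\}$. Hence $f^*Y=c\Lambda^2_1$.

Suppose that a model structure as in the statement exists, and let $Y\lrar Y_1$ be a fibrant replacement in the fiber over $\Delta^2$. In a model fibration, a Cartesian lift of a weak equivalence is a weak equivalence when its target is fibrant in its fiber (\cite[Definition 5.0.8]{HP}). So $f^*Y_1\lrar Y_1$ is a stable equivalence. Let $X\lrar f^*Y_1$ be a Reedy cofibrant replacement which is the identity at $\ast$. Since $Y$ is a parameterized $\Om$-spectrum, the stable equivalence $Y\lrar Y_1$ has a retraction in the Reedy homotopy category. The composite $X\lrar Y_1\lrar Y$ is represented by a stable equivalence $w:X\lrar Y$, whose value at $\ast$ is homotopic to $f$. As $\Delta^2$ is the nerve of a poset, this value is equal to $f$.

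It follows that $w$ factors through $f^*Y=c\Lambda^2_1$. Both $c\Lambda^2_1$ and $Y$ are parameterized $\Om$-spectra and $w$ is a stable equivalence, so $Y$ is a retract of $c\Lambda^2_1$ in the Reedy homotopy category. Then $\Theta(E_{0,0})$ is a retract of $\Lambda^2_1\simeq\Delta^2$ in $\Ho(\M)$. Its mapping spaces are thus empty or contractible, contrary to the choice of $E$.
\end{proof}

\end{document}
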